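\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{{\cal F}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}
\newcommand{\proof}[1]{\noindent{\sc Proof#1:}\ }

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}

\title{\bf How much penalty does the bandit need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the penalized bandit algorithm of Lamberton and Pag\`es, with any
number of arms. We give a necessary and sufficient condition for its
infallibility. We extend the limit theorem for the normalized algorithm to all
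ratios of reward to penalty, which yields rates up to $1/n$ and slightly beyond,
and we find the speed of convergence in this theorem. Finally, we compute the
order of the worst-case regret for polynomial steps. It is $n^{3/4}$ for the
usual steps $1/\sqrt n$, and $n^{2/3}$ at best.
\end{abstract}

\bigskip
\noindent{\em AMS classification:} 62L20, secondary 60F05, 60J80, 68T05.

\section*{Introduction}

A player faces $d\ge2$ arms with unknown success probabilities
$1>p_1>p_2\ge\dots\ge p_d>0$. At time $n$ she draws an arm $I=I_n$ according to a
probability vector $X_{n-1}=(X^1_{n-1},\dots,X^d_{n-1})$, and she updates this
vector by the rule
\begin{equation}\label{algo}
X_n=X_{n-1}+
\begin{cases}
\g_n(\mathbf e_I-X_{n-1})&\text{if the arm succeeds,}\\[2pt]
\g_n\rho_nX^I_{n-1}\Big(\frac1{d-1}\sum_{j\ne I}\mathbf e_j-\mathbf e_I\Big)
&\text{if it fails,}
\end{cases}
\end{equation}
where $(\mathbf e_i)$ is the canonical basis. The procedure is called
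{\em infallible} if $X_n^1\to1$ almost surely. For $\rho_n=0$ it is the Linear
Reward-Inaction ($LRI$) scheme, which, for $d=2$ and $\g_n=Cn^{-a}$, $a<1$,
selects the wrong arm with positive probability (see \cite{LPT,LPfast}).

Lamberton and Pag\`es \cite{LP} introduced the vanishing penalty $\rho_n$, for
$d=2$, to cure this defect. They proved infallibility when $\g_n/\rho_n$ is
bounded and $\sum\g_n\rho_n=\infty$. Under further assumptions they showed that
$(1-X^1_n)/\rho_n$ tends to a constant if $\g_n/\rho_n\to0$. Their main result
(Theorem~4; we use the numbering of the arXiv version) is that, if
$\g_n/\rho_n\to g\in(0,\infty)$, it converges weakly to the stationary law of a
Markov process with jumps. For $\g_n=Cn^{-a}$ and $\rho_n=C'n^{-r}$, this covers
the range
\begin{equation}\label{old}
r\le a,\qquad a+r\le 1,
\end{equation}
where the best rate is $1/\sqrt n$. (The hypothesis displayed for their Theorem~4
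does not repeat the condition $\sum\g_n\rho_n=\infty$, but the proof relies on
$X^1_n\to1$, which is established only under it. The theorem is accordingly quoted
in \cite{GPS} for $a=r\le1/2$.)

Gadat, Panloup and Saadane \cite{GPS} defined the $d$-armed version (\ref{algo})
and extended these results to it, in the same range (\ref{old}). For $d=2$ and
$a=r=1/2$, they bounded the regret by $C\sqrt n$ when $p_2$ stays away from~$1$.
They obtained a uniform bound for an ``over-penalized'' variant, which we do not
study, and their simulations suggested that the original algorithm loses a
logarithmic factor in the worst case. The mixing rate of the limiting process is
estimated in \cite{GPS,BMPPR}. Bena\"{\i}m, Bouguet and Cloez \cite{BBC} gave
another proof of the weak convergence. They also have a general theorem on the
speed of such convergences, but it does not apply to steps $n^{-a}$ with $a<1$.

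\smallskip
We proceed as follows. In Section~\ref{S1} we characterize infallibility, for an
arbitrary non-increasing step. For regular steps the condition is
$\sum\rho_n=\infty$, and both restrictions in (\ref{old}) disappear.
Section~\ref{S2} contains the main result, a limit theorem for
$(X^2_n,\dots,X_n^d)/\rho_n$ which holds for every $g\in[0,\infty]$. For
$\g_n=Cn^{-a}$ with $a<1$, it holds for all $r\le1$, and for no $r>1$. In
particular {\em one can achieve the rate $1/n$, and even $1/(n\log n)$, with steps
that do not depend on the $p_i$}. For $a=r<1$, we also show that the error in the
limit theorem is $O(n^{-\min(a,1-a)})$, with an optimal exponent. In
Section~\ref{S3} we show that the worst-case regret has exact order
\[
n^{1-a}+n^a\log n+n^{1-r}+n^{(1+r)/2}.
\]
Thus the loss observed in \cite{GPS} is a factor $n^{1/4}$, not a logarithm.

The main tool is a single inequality (Lemma~\ref{key}) for the homographic
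functions which describe the flow of the mean $ODE$. Small values of their
parameter give tightness near the target, and large values measure the escape from
the trap. Several other ingredients are borrowed. The infallibility criterion is
modelled on the one obtained in \cite{LPfast} for the $LRI$ scheme. Exponential
supermartingales for linear learning models go back to Norman \cite{No}, and
Lyapunov functions of reciprocal type are used in \cite{DW} for a related
algorithm. The affine Laplace transform of the limit comes from \cite{LP}, and we
compare the algorithm with its limit by a telescoping sum, as in \cite{BBC}.

\medskip
\noindent{\sc Notation.} We set $q_i=1-p_i$, $\pi_j=p_1-p_j$, $\pi=\pi_2$ and
$\Gamma_n=\g_1+\dots+\g_n$. We write $|y|$ for the $\ell^1$ norm, $c$ and $C$ for
positive constants which may change from line to line, and $a_n\asymp b_n$ if
$ca_n\le b_n\le Ca_n$.

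\section{Convergence of the algorithm}\label{S1}

\subsection{Setting and infallibility criterion}

Throughout, $X_0$ is a fixed probability vector with positive entries. The sequence
$(\g_n)$ is non-increasing with values in $(0,1)$, $\g_n\to0$ and
$\Gamma_n\to\infty$. The sequence $(\rho_n)$ is positive, $\g_n\rho_n<1$ and
$\rho_n\to0$. Let $(U_n)$ and $(W_n)$ be independent i.i.d.\ sequences, uniform on
$[0,1]$, and let $(\F_n)$ be their filtration. The arm $I_n$ is drawn from
$X_{n-1}$ by means of $U_n$, and it succeeds if $W_n\le p_{I_n}$. Define a linear
recursion by $Z_0=1$ and
\[
Z_n=(1-\g_n\ind_{\{W_n\le p_2\}})Z_{n-1}+\g_n\rho_n\ind_{\{W_n>p_2\}},
\]
and consider the two conditions
\[
\mathrm{(A)}\quad \sum_nZ_n=\infty\ \text{ a.s.},\qquad\qquad
\mathrm{(B)}\quad \forall\,\vartheta>0,\ \ \sum_n\rho_ne^{-\vartheta/\g_n}<\infty .
\]

\begin{Thm}\label{T1}
$(a)$ $X^1_n\to1$ in probability if and only if {\rm(A)} holds.

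\noindent$(b)$ $X^1_n\to1$ almost surely if and only if {\rm(A)} and {\rm(B)} hold.

\noindent$(c)$ The condition $\sum\rho_n=\infty$ implies {\rm(A)}. It is equivalent
to {\rm(A)} if $\limsup_n(1/\g_{n+1}-1/\g_n)<p_2$.
\end{Thm}

For example, let $\g_n=Cn^{-a}$ and $\rho_n=C'n^{-r}$ for large $n$, with
$0<a\le1$ and $r>0$. The algorithm is infallible if and only if $r\le1$, or $a=1$
and $Cp_2\le1$. (In the last case, $Z_n\ge\prod_{k\le n}(1-\g_k\ind_{\{W_k\le
p_2\}})$, which is a.s.\ of order $n^{-Cp_2}$.)

We will often use two elementary facts. First, if $\e_n\in(0,1]$,
$\sum\e_n=\infty$, $w_n>0$ and $v_n\le(1-\e_n)v_{n-1}+\e_nw_n$ for large $n$, then
\begin{equation}\label{chung}
\limsup v_n\le\limsup w_n,\qquad\text{and}\qquad
v_n\le Cw_n\ \text{ if }\ w_{n-1}/w_n\le1+o(\e_n).
\end{equation}
Second, for $0<\e\le1$, a telescoping sum gives
\begin{equation}\label{tele}
\sum_{k=1}^n\g_k\prod_{i=k+1}^n(1+\e\g_i)^{-1}\le 2/\e .
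\end{equation}

\subsection{The basic inequality}

Fix $J<d$ such that $\D:=p_J-p_{J+1}>0$, and let
\[
S_n=X_n^1+\dots+X_n^J,\qquad q=q_{J+1},\qquad\delta=q/(d-1)^2 .
\]
Values $J>1$ are needed only in Section~\ref{upper}. Elsewhere $J=1$, so that
$S_n=X^1_n$ and $\D=\pi$. To describe one step, we condition on $\F_n$ and write
$x=S_n$, $\g=\g_{n+1}$, $\rho=\rho_{n+1}$ and $S_{n+1}=x+\g\xi$. There are three
cases.
\begin{itemize}
\item An arm $i\le J$ is drawn and succeeds. Then $\xi=1-x$. This has probability
at least $p_Jx$.
\item An arm $j>J$ is drawn and succeeds. Then $\xi=-x$. This has probability at
most $p_{J+1}(1-x)$.
\item The arm drawn fails. Then $\xi=\rho\eta$, with $-x\le\eta\le1-x$.
\end{itemize}
Setting $\eta=0$ in the first two cases, we have, by (\ref{algo}) and the
Cauchy--Schwarz inequality,
\[
\E(\eta^-|\F_n)\le\sum_{i\le J}q_i(X_n^i)^2\le qx^2,\qquad
\E(\eta^+|\F_n)\ge\frac q{d-1}\sum_{j>J}(X^j_n)^2\ge\delta(1-x)^2 .
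\]
For $\la>0$, let
\[
f_\la(x)=\frac{1-x}{1-x+\la x},\qquad\qquad \Lambda_n=\frac{\D}{16\g_n}.
\]
The function $f_\la(x)$ takes its values in $[0,1]$, it is non-increasing in $x$ and
in $\la$, and $f_1(x)=1-x$.

\begin{Lem}\label{key}
Assume $\g\le1/2$ and $\rho\le1$. Suppose either that $\la\le1$ and $\kappa=\D$, or
that $1\le\la\le\Lambda_{n+1}$ and $\kappa=\D/2$. Then, with $f=f_\la(S_n)$,
\begin{eqnarray}
\E(f_\la(S_{n+1})|\F_n)&\le& f-\kappa\g f(1-f)-\tfrac12\delta\la\g\rho f^2
+2q\g\rho/\la\label{key1}\\
&\le& f_{\la(1+\kappa\g)}(S_n)+2\g\rho/\la .\label{key2}
\end{eqnarray}
\end{Lem}

\proof{} Let $D=1-x+\la x$, and let $D'$ be the same expression at a point $x'$.
Then
\begin{equation}\label{homog}
f_\la(x')-f_\la(x)=-\frac{\la(x'-x)}{DD'},\qquad f(1-f)=\frac{\la x(1-x)}{D^2}.
\end{equation}
Hence the two kinds of success contribute at most
\[
-\g f(1-f)\Big(p_J\frac D{D_+}-p_{J+1}\frac D{D_-}\Big),\qquad
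D_+=D+(\la-1)\g(1-x),\quad D_-=D-(\la-1)\g x,
\]
to the mean increment. If $\la\le1$, then $D_+\le D\le D_-$ and the bracket is at
least $\D$. If $\la\ge1$, then $D_+\le(1+\la\g)D$ and $D_-\ge(1-\g)D$, so that the
bracket is at least $\D-3\la\g\ge\D/2$.

After a failure we have $D'\ge D/2$ if $\eta<0$, and $D'\le2D$ if $\eta>0$. The
failures therefore contribute at most
\[
\frac{2\la\g\rho\,qx^2}{D^2}-\frac{\la\g\rho\,\delta(1-x)^2}{2D^2}
=\frac{2q\g\rho}{\la}(1-f)^2-\frac12\delta\la\g\rho f^2 .
\]
This proves (\ref{key1}). Inequality (\ref{key2}) follows from
$f_{\la(1+u)}(x)=f/(1+u(1-f))\ge f-uf(1-f)$, $u\geq0$.\cqfd

Set $h_n=f_{\Lambda_n}(S_n)$ and $\tilde h_n=f_{\Lambda_{n+1}}(S_n)$. Since $(\g_n)$
is non-increasing, $\tilde h_n\le h_n$. As soon as $\g\le\D/16$ and $\rho\le1$,
(\ref{key1}) gives
\begin{equation}\label{fwd}
\E(h_{n+1}|\F_n)\le\tilde h_n-\frac\D2\g\,\tilde h_n(1-\tilde h_n)
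-\frac{\delta\D}{32}\rho\,\tilde h_n^2+\frac{32q}{\D}\g^2\rho,
\end{equation}
and in particular
\begin{equation}\label{fwd2}
\E h_{n+1}\le\Big(1-\frac{\D}{32}\min(\g,\delta\rho)\Big)\E h_n+\frac{32q}\D\g^2\rho .
\end{equation}
Small values of $h_n$ mean that $S_n$ is large compared with $\g_n/\D$. The next
lemma shows that the algorithm then goes to its target.

\begin{Lem}\label{back}
Let $m_0\le n$ be such that $\g_{m_0}\le\D/16$, $\rho_k\le1$ for $k>m_0$, and
$\prod_{k=m_0+1}^n(1+\D\g_k/2)\ge\Lambda_{m_0}$. Then
\[
\E(1-S_n)\le\max_{m_0\le m\le n}\E h_m+\frac8\D\max_{m_0\le k\le n}\rho_k .
\]
\end{Lem}

\proof{} Let $\la_k=\prod_{i=k+1}^n(1+\D\g_i/2)$, and let $m$ be the largest index
in $[m_0,n]$ with $\la_m\ge\Lambda_m$. For $m<k\le n$, (\ref{key2}) yields
$\E f_{\la_k}(S_k)\le\E f_{\la_{k-1}}(S_{k-1})+2\g_k\rho_k/\la_k$. Sum over $k$,
and use $\la_n=1$, $f_{\la_m}\le f_{\Lambda_m}$ and (\ref{tele}).\cqfd

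\subsection{Proof of the criterion}

\proof{ of Theorem~\ref{T1}}

\noindent$\bullet$ {\em Necessity of {\rm(A)}.} Let $x_n>0$ be the value taken by
$X^2_n$ when $I_1=\dots=I_n=2$. It is a function of $W=(W_k)_{k\ge1}$, and
$1-x_n\le Z_n$ by induction. Given $W$, the probability that arm 2 is drawn for
ever is $\prod_{n\ge0}x_n$. It is positive when $\sum Z_n<\infty$, and then
$x_n\to1$. So if (A) fails, $\P(X_n^1\to0)>0$.

\smallskip
\noindent$\bullet$ {\em Sufficiency, when $\sum\rho_n=\infty$.} By
Lemma~\ref{back}, applied with $m_0$ large and $n\to\infty$, it is enough to prove
that $\E h_n\to0$. For $\e>0$, insert $\tilde h_n^2\ge2\e\tilde h_n-\e^2$ in
(\ref{fwd}). With $c=\delta\pi/32$, we get
\[
\E h_{n+1}\le(1-2c\e\rho_{n+1})\E h_n+\rho_{n+1}(c\e^2+o(1)).
\]
By (\ref{chung}), $\limsup\E h_n\le\e/2$. Hence $X_n^1\to1$ in probability. By the
previous step, this also shows that $\sum\rho_n=\infty$ implies (A).

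\smallskip
\noindent$\bullet$ {\em Sufficiency, when $\sum\rho_n<\infty$ and {\rm(A)} holds.}
We first show that $\sum S_n=\infty$ a.s. Let
\[
T_k=\sum_{n\ge k}\prod_{i=k+1}^n(1-\g_i\ind_{\{W_i\le p_2\}}),\qquad
c_k=\g_k\rho_k\ind_{\{W_k>p_2\}}T_k,
\]
so that $\sum_{n\ge0} Z_n=T_0+\sum_{k\ge1}c_k$. On $\{\sum S_n<\infty\}$, the
conditional Borel--Cantelli lemma shows that arm~1 is not drawn after some time
$N$. For $n>N$ we then have
\[
S_n\ge(1-\g_n\ind_{\{W_n\le p_2\}})S_{n-1}
+\g_n\rho_n\ind_{\{W_n>p_2\}}X^{I_n}_{n-1}/(d-1),
\]
whence
\begin{equation}\label{sumS}
\sum_{n\ge N}S_n\ge S_NT_N+\frac1{d-1}\sum_{k>N}c_kX_{k-1}^{I_k}.
\end{equation}
As $S_N>0$, $T_N$ is finite, and so are all the $T_k$. By (A), $\sum c_k=\infty$.
Now, given $W$ and $\F_{k-1}$, we have $X^{I_k}_{k-1}\ge1/d$ with probability at
least $1/d$. The conditional Borel--Cantelli lemma, applied with the weights
$\min(c_k,1)$, shows that the right-hand side of (\ref{sumS}) is infinite. Thus
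$\P(\sum S_n<\infty)=0$.

Next, the last term of (\ref{fwd}) is summable. By the Robbins--Siegmund theorem
\cite{RS}, $h_n$ converges a.s.\ to some $h_\infty$, and the series
$\sum(h_n-\tilde h_n)$ and $\sum\g_{n+1}\tilde h_n(1-\tilde h_n)$ converge a.s.
Since $1-\tilde h_n\ge\Lambda_{n+1}S_n\tilde h_n$, it follows that
$\sum S_n\tilde h_n^2<\infty$, while $\tilde h_n\to h_\infty$. Therefore
$h_\infty=0$, and $\E h_n\to0$ again. This proves $(a)$.

\smallskip
\noindent$\bullet$ {\em End of the proof of $(c)$.} We have
$\E Z_n\le(1-p_2\g_n)\E Z_{n-1}+\g_n\rho_n$. Under the assumption on $(\g_n)$, this
gives $\E Z_n/\g_n\le\E Z_{n-1}/\g_{n-1}-c\,\E Z_{n-1}+\rho_n$ for large $n$. So
$\sum\rho_n<\infty$ implies $\sum\E Z_n<\infty$.

\smallskip
\noindent$\bullet$ {\em {\rm(A)} and {\rm(B)} imply almost sure convergence.} Let
$\theta=\pi/2$. From $e^u\le1+u+u^2$, $|u|\le1$, we get, for $\rho\le1$,
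\[
\E(e^{-\theta\xi}|\F_n)\le1-\theta^2x(1-x)+\rho .
\]
Fix $0<b<b'<1$ and let $V_n=\min(1,e^{\theta(b-S_n)/\g_n})$. If $S_n\le b$, then
$V_{n+1}\le1=V_n$. If $S_n>b$, then
$V_{n+1}\le e^{\theta(b-S_n)/\g_{n+1}}e^{-\theta\xi}$, and the first factor is at
most $V_n$. For large $n$, the second factor has conditional mean at most $1$ when
$b<S_n\le b'$. In all cases,
\[
\E(V_{n+1}|\F_n)\le V_n+\rho_{n+1}e^{-\theta(b'-b)/\g_{n+1}} .
\]
By (B), $V_n$ converges a.s., and by $(a)$ its limit is $0$. So $S_n>b$ eventually,
for every $b<1$.

\smallskip
\noindent$\bullet$ {\em Necessity of {\rm(B)}.} Suppose that
$\sum\rho_ne^{-\vartheta/\g_n}=\infty$. Choose $\e\in(0,1)$ with
$\e\log(24/(p_2\e))<\vartheta$, and let $j_n=\lfloor\e/\g_n\rfloor$. Call $n$
{\em regular} if $\g_{n+j_n+1}\ge\g_n/2$. The set $\{n:2^{-i-1}<\g_n\le2^{-i}\}$
contains at most $2^{i+1}+1$ irregular indices, so the series still diverges when
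it is restricted to the regular ones.

Let $A_n$ be the event that arm 1 is drawn and fails at time $n$, and that arm 2 is
drawn and succeeds at the next $j_n+1$ times. Let $n$ be large and regular, and
assume $S_{n-1}\ge1/2$. After the failure, $X^2\ge\g_n\rho_n/(2d)$. After
$j\le j_n+1$ successes, $X^2\ge1-(1-\g_n/2)^j\ge j\g_n/4$. Hence
\[
\P(A_n|\F_{n-1})\ge c\g_n\rho_n\,(p_2\g_n/4)^{j_n}j_n!
\ge c\g_n\rho_n\,(p_2\e/24)^{\e/\g_n}\ge\rho_ne^{-\vartheta/\g_n},
\]
and $S_{n+j_n+1}<1-\e/4$ on $A_n$. For $N$ large, let
$\tau=\inf\{n\ge N:S_n<1-\e/4\}$. The events $A_n\cap\{\tau\ge n\}$, for regular
$n>N$, are disjoint: on such an event, arm 1 is not drawn at times
$n+1,\dots,\tau$. So $\P(\tau=\infty)\sum\rho_ne^{-\vartheta/\g_n}\le1$, where the
sum is over regular $n>N$. Thus $\tau<\infty$ a.s.\ for every large $N$, and
$\P(S_n\to1)=0$.\cqfd

\section{The rate of convergence}\label{S2}

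Let $Y_n=(X_n^2,\dots,X_n^d)/\rho_n$ and $\alpha=q_1/(d-1)$. In this section we
assume that
\begin{equation}\label{hyp}
g_n:=\frac{\g_n}{\rho_n}\longrightarrow g\in[0,\infty],\qquad
\ell_n:=\frac{\rho_{n-1}-\rho_n}{\g_n\rho_n}\longrightarrow\ell\in[0,\infty).
\end{equation}
Set $\chi_g(u)=(1-e^{-gu})/g$, with $\chi_0(u)=u$ and $\chi_\infty(u)=0$, and
\[
\Psi_j(u)=(p_1-\ell)u-p_j\chi_g(u),\qquad j=2,\dots,d .
\]

\begin{Thm}\label{T2}
$(a)$ Let $\ell<\pi$. Then $(Y_n)$ converges weakly if and only if {\rm(A)} holds,
which is always the case when $g<\infty$. The limit is
$\nu=\nu_2\otimes\dots\otimes\nu_d$, where
\[
\int e^{-sy}\nu_j(dy)=\exp\Big(-\alpha\int_0^s\frac{u\,du}{\Psi_j(u)}\Big),\qquad s\ge0 .
\]
$(b)$ If $\ell\ge\pi$ and $g<\infty$, then $|Y_n|\to\infty$ in probability.
\end{Thm}

For $g=0$, $\nu_j$ is the Dirac mass at $\alpha/(\pi_j-\ell)$. For $g=\infty$, it is
the Dirac mass at $\alpha/(p_1-\ell)$. For $0<g<\infty$, $\nu$ is the stationary
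law of the Markov process on $\R_+^{d-1}$ with generator
\[
L_{g,\ell}F(y)=\sum_{j=2}^d\Big((\alpha-(p_1-\ell)y_j)\,\partial_jF(y)
+p_jy_j\frac{F(y+g\mathbf e_j)-F(y)}g\Big).
\]
Its coordinates are independent, and each one is, up to the values of the
constants, the process studied in \cite[Section~3.3]{LP}. The limit found there
corresponds to $d=2$, $\ell=0$.

Let $\g_n=Cn^{-a}$ and $\rho_n=C'n^{-r}$. If $a<1$, then $\ell=0$, and $(Y_n)$
converges if and only if $r\le1$. If $a=1$ and $r\le1$, then $\ell=r/C$, and $(Y_n)$
converges if and only if $C\pi>r$. One may also take $\g_n=n^{-1/2}$ and
$\rho_n=1/(n\log n)$ for large $n$. Then, whatever the $p_i$,
$n\log n\,(1-X^1_n)\to q_1/p_1$ in probability.

\subsection{Tightness}

\begin{Pro}\label{tight}
If $\ell<\pi$ and {\rm(A)} holds, the sequence $(Y_n)$ is tight.
\end{Pro}

\proof{} Fix $K>0$. For $k\le n$, let $\la_k=K\rho_n\prod_{i=k+1}^n(1+\pi\g_i)$.
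With $\e=(\pi-\ell)/2$, we have $(1+\pi\g_i)\rho_i/\rho_{i-1}\ge1+\e\g_i$ for large
$i$. So, for $k$ larger than some fixed index,
\[
\la_k\ge K\rho_k\prod_{i=k+1}^n(1+\e\g_i).
\]
For large $n$ we have $\la_n\le1$, and the largest index $m$ with $\la_m>1$ exists
and tends to infinity with $n$. Apply (\ref{key2}), with $\kappa=\pi$, at times
$m+1,\dots,n$. By (\ref{tele}),
\[
\E f_{K\rho_n}(S_n)\le\E f_{\la_m}(S_m)+2\sum_{k=m+1}^n\frac{\g_k\rho_k}{\la_k}
\le\E(1-S_m)+\frac4{K\e}.
\]
By Theorem~\ref{T1}, $\E(1-S_m)\to0$. Moreover, $f_{K\rho_n}(S_n)\ge1/2$ when
$|Y_n|\ge K$. Hence $\limsup_n\P(|Y_n|\ge K)\le8/(K\e)$.\cqfd

\subsection{Identification of the limit}

For a $C^1$ function $F$ on $\R_+^{d-1}$, let $\|F\|_y$ be the sum of the supremum
and of the Lipschitz constant of $\nabla F$ on the set
$\{y':y'_j\ge y_j/2\text{ for all }j\}$.

\begin{Lem}\label{step}
There is a constant $C$ such that, for all large $n$ and all $F$, with $y=Y_{n-1}$,
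\[
\big|\E(F(Y_n)|\F_{n-1})-F(y)-\g_nL_{g_n,\ell_n}F(y)\big|
\le C\g_n(\g_n+\rho_n)(1+|y|)^2\|F\|_y .
\]
\end{Lem}

\proof{} Let $\omega=\rho_{n-1}/\rho_n=1+\ell_n\g_n$ and
$z=1-X_{n-1}^1=\rho_{n-1}|y|$. By (\ref{algo}),
\begin{equation}\label{decomp}
Y_n=y+g_n\mathbf e+\g_nB .
\end{equation}
Here $\mathbf e=\mathbf e_j$ if arm $j\ge2$ is drawn and succeeds, which has
probability $p_j\rho_{n-1}y_j$, and $\mathbf e=0$ otherwise. After a success,
$B=(\ell_n-\omega)y$. After a failure, $B=\ell_ny+v$ with $|v|\le2$, and
$v_j=(1-z)/(d-1)$ for all $j$ if the arm that failed is arm~1. Thus
$|B|\le C(1+|y|)$. For large $n$, both $Y_n$ and $y+g_n\mathbf e$ lie in the set
which defines $\|F\|_y$, so that
\[
F(Y_n)=F(y+g_n\mathbf e)+\g_n\nabla F(y+g_n\mathbf e)\cdot B
+O\big(\g_n^2(1+|y|)^2\|F\|_y\big).
\]
The conditional mean of $F(y+g_n\mathbf e)-F(y)$ is $\omega\g_n$ times the jump
part of $L_{g_n,\ell_n}F(y)$. This jump part is $O(|y|\,\|F\|_y)$, and
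$\omega-1=O(\g_n)$. In the second term, the event $\{I_n\ne1\}$ has probability
$z=O(\rho_n|y|)$, so its contribution is of the order of the error. Given
$I_n=1$, we have $\mathbf e=0$, and $B_j$ has mean
$(\ell_n-p_1\omega)y_j+\alpha(1-z)$. The lemma follows.\cqfd

\proof{ of Theorem~\ref{T2}} If $g<\infty$, then $\sum\rho_n=\infty$ and (A) holds.
If (A) fails, $(Y_n)$ is not tight, by Theorem~\ref{T1}.

Fix $s\in(0,\infty)^{d-1}$. Let $\psi_j$ solve $\psi_j'=-\Psi_j(\psi_j)$,
$\psi_j(0)=s_j$, and set
\begin{equation}\label{Ft}
F_t(y)=\exp\Big(-\sum_j\Big(\psi_j(t)y_j+\alpha\int_0^t\psi_j(u)\,du\Big)\Big).
\end{equation}
Fix $T>0$. As $|\Psi_j(u)|\le Cu$, the $\psi_j(t)$, $t\le T+1$, remain in a compact
subset of $(0,\infty)$. So $(1+|y|)^2\|F_t\|_y$, $\partial_tF_t(y)$ and
$\partial_t^2F_t(y)$ are bounded uniformly in $y$ and $t\le T+1$. For the same
reason,
\[
L_{g_n,\ell_n}F_t=F_t\sum_j\Big(-\alpha\psi_j
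+y_j\big((p_1-\ell_n)\psi_j-p_j\chi_{g_n}(\psi_j)\big)\Big)
\longrightarrow\partial_tF_t
\]
uniformly in $(t,y)$, for every $g\in[0,\infty]$. Lemma~\ref{step} now gives
$\E F_t(Y_k)=\E F_{t+\g_k}(Y_{k-1})+o(\g_k)$, uniformly in $t\le T$. Let $m=m(n)$ be
the smallest index with $\Gamma_n-\Gamma_m\le T$. Then $m\to\infty$ and
$\Gamma_n-\Gamma_m\to T$. Taking $t=\Gamma_n-\Gamma_k$ and summing over $m<k\le n$,
we obtain
\begin{equation}\label{lapl}
\E\, e^{-s\cdot Y_n}=\E F_T(Y_m)+o(1),\qquad n\to\infty .
\end{equation}

In case $(a)$, $\Psi_j(u)\ge(\pi-\ell)u$, so $\psi_j(T)\le s_je^{-(\pi-\ell)T}$.
Assume (A), and let $T\to\infty$ in (\ref{lapl}). By Proposition~\ref{tight},
$\E\, e^{-s\cdot Y_n}\to\exp(-\alpha\sum_j\int_0^\infty\psi_j)$. The change of
variable $u=\psi_j(t)$ gives the announced formula, and tightness yields weak
convergence.

In case $(b)$, $\Psi_2(u)\le p_2(u-\chi_g(u))\le p_2gu^2/2$. Hence
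$\psi_2(t)\ge s_2/(1+p_2gs_2t/2)$, which is not integrable. By (\ref{lapl}),
$\limsup_n\E\, e^{-s\cdot Y_n}\le\exp(-\alpha\int_0^T\psi_2)$, and this tends to $0$
as $T\to\infty$.\cqfd

\subsection{Almost sure convergence}

The next result applies to all exponents $0<r<a<1$, whereas \cite[Theorem~3]{LP}
and \cite{GPS} are stated for $a+r<1$.

\begin{Pro}\label{as}
Assume $g=0$, $\ell<\pi$ and $\sum\g_ne^{-\vartheta/g_n}<\infty$ for all
$\vartheta>0$. Then $X_n^j/\rho_n\to y^*_j:=\alpha/(\pi_j-\ell)$ almost surely, for
$j\ge2$.
\end{Pro}

\proof{} By Lemma~\ref{step} and (\ref{decomp}), on $\{|Y_{n-1}-y^*|\le1\}$ we have
\[
Y^j_n-y_j^*=(1-(\pi_j-\ell)\g_n)(Y^j_{n-1}-y_j^*)+\g_n\e^j_n+\D M^j_n ,
\]
where $\e^j_n\to0$ uniformly, and $\D M^j_n$ is a martingale increment, bounded by
$Cg_n$, with conditional variance at most $C\g_ng_n$. Off this event, set
$\e^j_n=\D M^j_n=0$.

Split the integers into consecutive blocks, on each of which $\sum\g_n\in[1,2]$.
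Let $\bar g_i$ be the maximum of $g_n$ on block $i$. Since $(\g_n)$ is
non-increasing and $(\ell_n)$ is bounded, $\bar g_i\le Cg_n$ for every $n$ in block
$i-1$. Hence $\sum_ie^{-\vartheta/\bar g_i}<\infty$ for all $\vartheta>0$. By
Freedman's inequality \cite{Fr}, the oscillation of $M^j$ on block $i$ exceeds $\e$
with probability at most $2e^{-c(\e)/\bar g_i}$, so it tends to $0$ a.s. An Abel
summation on each block then shows that
\[
\sup_{n> m}\Big|\sum_{k=m+1}^n(\g_k\e^j_k+\D M^j_k)
\prod_{i=k+1}^n(1-(\pi_j-\ell)\g_i)\Big|\longrightarrow0
\quad\text{a.s., as }m\to\infty .
\]
By Theorem~\ref{T2}, $Y_m\to y^*$ a.s.\ along a subsequence. Starting from a large
$m$ in this subsequence, an induction shows that $Y_n$ never leaves the unit ball
around $y^*$, and that $\sup_{n\ge m}|Y_n-y^*|$ is arbitrarily small.\cqfd

\subsection{The speed of convergence in the limit theorem}

We now assume that $\g_n=g\rho_n$, with $0<g<\infty$, and that $\ell=0$. Let
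$\cal H$ be the set of $C^1$ functions on $\R_+^{d-1}$ whose partial derivatives are
bounded by $1$ and $1$-Lipschitz, and let
\[
\zeta_n=\sup_{F\in\cal H}\Big|\E F(Y_n)-\int F\,d\nu\Big| .
\]

\begin{Thm}\label{T3}
If $w_n\ge\g_n+\ell_n$ and $w_{n-1}/w_n\le1+o(\g_n)$, then $\zeta_n=O(w_n)$. In
particular, if $\g_n=Cn^{-a}$ with $0<a<1$, then
\[
\zeta_n=O\big(n^{-\min(a,1-a)}\big).
\]
This is the exact order of $\zeta_n$ when $d=2$ and $gp_2>2q_1$.
\end{Thm}

\begin{Lem}\label{L2}
Under these assumptions, $\sup_n\E|Y_n|^2<\infty$.
\end{Lem}

\proof{} By (\ref{fwd2}) and (\ref{chung}), $\E h_n=O(\g_n^2)$. We use the notation
of Lemma~\ref{key}, with $\la=\Lambda_{n+1}$, $h=\tilde h_n$ and $n$ large. In all
cases $D'\ge D/2$. We also have $\E(\xi^2|\F_n)\le x(1-x)+\rho^2$ and
$1/D\le h+1/\la$. Since $\la\g=\pi/16$, (\ref{homog}) gives
\[
\E((h_{n+1}-h)^2|\F_n)\le\frac{4\la^2\g^2(x(1-x)+\rho^2)}{D^4}
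\le\frac\pi2\g h^3(1-h)+C(\g^3h+\g^2h^4+\g^6).
\]
By (\ref{fwd}), $2h\,\E(h_{n+1}-h|\F_n)\le-\pi\g h^2(1-h)-c\g h^3+C\g^3h$. Adding
these inequalities, we get
\[
\E h_{n+1}^2\le(1-c\g)\E h_n^2+C\g^3\E h_n+C\g^6\le(1-c\g)\E h_n^2+C\g^5 .
\]
So $\E h_n^2=O(\g_n^4)$. It remains to note that $1-S_n\le\Lambda_nh_n$ when
$\Lambda_n\ge1$.\cqfd

\proof{ of Theorem~\ref{T3}} Let $({\cal Y}_t)$ be the Markov process with generator
$L=L_{g,0}$, and let $(P_t)$ be its semigroup. The Laplace transform of
${\cal Y}_t$, started from $y$, is (\ref{Ft}) (see \cite[Proposition~6]{LP}). Hence
the process started from $y+u$ has, at time $t$, the law of
${\cal Y}_t+{\cal Y}^u_t$. Here ${\cal Y}$ starts from $y$, and ${\cal Y}^u$ is an
independent process of the same kind, with $\alpha=0$, started from $u$. Moreover,
$\E|{\cal Y}^u_t|\le e^{-\pi t}|u|$.

Let $\nabla_uF=F(\cdot+u)-F$. Then $F\in\cal H$ if and only if $|\nabla_uF|\le|u|$
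and $|\nabla_u\nabla_vF|\le|u||v|$ for all $u,v\in\R_+^{d-1}$. For such an $F$, the
above decomposition gives $|\nabla_uP_tF|\le e^{-\pi t}|u|$ and
$|\nabla_u\nabla_vP_tF|\le e^{-2\pi t}|u||v|$. Therefore
$e^{\pi t}P_tF\in\cal H$.

For $F\in\cal H$, we have $|LF(y')-LF(y)|\le C(1+|y|)|y'-y|$. For $t\le1$, we also
have $\E_y|{\cal Y}_t-y|\le Ct(1+|y|)$. By Dynkin's formula,
$|P_tF-F-tLF|(y)\le Ct^2(1+|y|)^2$. Since
$|L_{g,\ell_n}F-LF|(y)\le\ell_n|y|$, Lemmas~\ref{step} and~\ref{L2} yield
\[
|\E F(Y_n)-\E P_{\g_n}F(Y_{n-1})|\le C\g_n(\g_n+\ell_n).
\]
As $\nu$ is stationary, $\zeta_n\le e^{-\pi\g_n}\zeta_{n-1}+C\g_n(\g_n+\ell_n)$. We
conclude by (\ref{chung}). For $\g_n=Cn^{-a}$, note that $\ell_n\asymp n^{a-1}$.

For the lower bound, let $d=2$. The law $\nu$ has mean $q_1/\pi$ and variance
$gp_2q_1/(2\pi^2)$. Let $\beta_n=\E Y_n-q_1/\pi$, so that $|\beta_n|\le\zeta_n$.
Taking expectations in (\ref{algo}), we find
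\[
\beta_n=(1-\pi\g_n)\beta_{n-1}+\g_n\Big(\ell_n\Big(\frac{q_1}\pi+o(1)\Big)
+\rho_n\Big(\pi\E Y_{n-1}^2-\frac{2q_1^2}\pi+o(1)\Big)\Big).
\]
By Fatou's lemma, the coefficient of $\rho_n$ has a lower limit at least
$q_1(gp_2-2q_1)/(2\pi)>0$. So
$\beta_n\ge(1-\pi\g_n)\beta_{n-1}+c\g_nn^{-\min(a,1-a)}$ for large $n$. It follows
that $\beta_n\ge c'n^{-\min(a,1-a)}$ for large $n$.\cqfd

\section{The regret}\label{S3}

The regret (called pseudo-regret in \cite{GPS}) is
\[
R_n=\sum_{k=0}^{n-1}\sum_{j=2}^d\pi_j\,\E X_k^j .
\]
Fix the $p_i$, and assume $\g_n=g\rho_n$ and $\ell=0$. The mean of $\nu_j$ is
$\alpha/\pi_j$, so Theorem~\ref{T2} and Lemma~\ref{L2} give
\[
R_n\sim q_1(\rho_1+\dots+\rho_n).
\]
For instance, $\g_n=\rho_n=(\log\log n)/n$ leads to
$R_n\sim q_1\log n\,\log\log n$. This is within a factor of order $\log\log n$ of
the lower bound of Lai and Robbins \cite{LR}. These asymptotics are not uniform in
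$p=(p_1,\dots,p_d)$, and we now determine the order of $R_n^*=\sup_pR_n$.

\begin{Thm}\label{T4}
Let $\g_n=\g_1n^{-a}$ and $\rho_n=\rho_1n^{-r}$, with $a,r,\g_1,\rho_1\in(0,1)$.
Then
\[
R_n^*\asymp n^{1-a}+n^a\log n+n^{1-r}+n^{(1+r)/2},
\]
where the constants depend only on $a$, $r$, $\g_1$, $\rho_1$, $d$ and $X_0$.
\end{Thm}

In particular $R_n^*\asymp n^{3/4}$ for $a=r=1/2$. The smallest possible order is
$n^{2/3}$, and it is attained if and only if $r=1/3$ and $1/3\le a<2/3$. In the
proof, no constant depends on $p$ unless $p$ has been fixed.

\subsection{The upper bound}\label{upper}

We have $\sum_j\pi_jX_n^j=\sum_{J<d}(p_J-p_{J+1})(1-X_n^1-\dots-X_n^J)$. So it is
enough to prove, for each $J$ with $\D>0$ and for $n\ge2$, that
\begin{equation}\label{inst}
\D\,\E(1-S_n)\le C\big(n^{-a}+n^{a-1}\log n+n^{-r}+n^{(r-1)/2}\big).
\end{equation}
We may assume that $\D\ge K(n^{-a}+n^{a-1}\log n)$, where $K$ is a large constant,
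since (\ref{inst}) is obvious otherwise. Then (\ref{fwd2}) applies at all times in
$[n/4,n]$. With $\e=\D\min(n^{-a},qn^{-r})$, it gives, for $n/2\le m\le n$,
\begin{equation}\label{hm}
\E h_m\le e^{-c\e n}+C\frac{q\,n^{-2a-r}}{\D\e}
\le e^{-c\e n}+C\frac{n^{-a}(n^{-a}+n^{-r})}{\D^2}.
\end{equation}
For $m_0=\lceil n/2\rceil$, we have
$\prod_{k=m_0+1}^n(1+\D\g_k/2)\ge e^{c\D n^{1-a}}\ge n^{cK}\ge\Lambda_{m_0}$ if $K$
is large enough. We apply Lemma~\ref{back}, and use $n^{-a}\le\D$ and $q\ge\D$.
This yields
\[
\D\,\E(1-S_n)\le\D e^{-c\D n^{1-a}}+\D e^{-c\D^2n^{1-r}}+C(n^{-a}+n^{-r}).
\]
Maximizing the first two terms over $\D$, we get (\ref{inst}).\cqfd

\subsection{The lower bound}

We take $p_2=\dots=p_d$ and $J=1$, so that $R_n=\pi\sum_{k<n}\E(1-S_k)$. For one
step from $S=x$, we now have
\begin{equation}\label{low}
\E\xi\le\pi x(1-x)+\rho\big(q_2(1-x)^2-q_1x^2\big),\qquad \E\xi^2\ge p_2x(1-x).
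\end{equation}
Each of the four terms comes from its own choice of $p$. We may assume that $n$ is
large.

\smallskip
\noindent$\bullet$ {\em The term $n^{1-r}$.} Fix $p$. By Theorem~\ref{T2} and
Fatou's lemma, $\E(1-S_k)\ge c\rho_k$ for large $k$.

\smallskip
\noindent$\bullet$ {\em The term $n^{1-a}$.} Take $p_2=1/2$ and $\pi=\g_n/6$, so that
$q_1\ge1/3$. Let $\varphi(x)=(1-x)(1-x/2)$. We have $-3/2\le\varphi'\le-1/2$ and
$\varphi''=1$. For $k\le n$ and $x=S_{k-1}$, (\ref{low}) gives
\begin{eqnarray*}
\E(\varphi(S_k)|\F_{k-1})-\varphi(x)&\ge&
\g_k\Big(\frac{\g_k}4-\frac{3\pi}2\Big)x(1-x)
-\g_k\rho_k\Big(\frac34(1-x)^2-\frac16x^2\Big)\\
&\ge&\g_k\rho_k\Big(\frac16-3\varphi(x)\Big).
\end{eqnarray*}
Fix $k_0$ with $3\g_{k_0}\rho_{k_0}\le1$. Then
$\E\varphi(S_k)\ge\min(\E\varphi(S_{k_0}),1/18)$ for $k_0\le k\le n$. Since
$1-S_{k_0}\ge(1-S_0)\prod_{k\le k_0}(1-\g_k)$, we obtain $\E(1-S_k)\ge c$. Hence
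$R_n\ge c\pi n\ge cn^{1-a}$.

\smallskip
For the last two terms we take $q_1=\pi$ and $q_2=2\pi$, where $\pi$ will be
polynomially small in $n$, and $m=\lfloor1/\pi\rfloor=o(n)$. Let $G$ be the event
that arm 2 is drawn and succeeds at times $1,\dots,m$. Since
$\sum e^{-\Gamma_k}<\infty$,
\[
\P(G)\ge(1-2\pi)^m\prod_{k\ge0}\big(1-(1-X_0^2)e^{-\Gamma_k}\big)\ge c .
\]
On $G$, we have $S_m\le e^{-\Gamma_m}$, which is smaller than any power of $1/n$.
To get $R_n\ge c\pi n$, it is enough to show that $\E(1-S_k|G)\ge1/4$ for
$m\le k\le n$. Note that $\E\xi\le\pi x+2\pi\rho$, by (\ref{low}).

\smallskip
\noindent$\bullet$ {\em The term $n^a\log n$.} Take $\pi=\e n^{a-1}\log n$. For
$m\le k\le n$,
\[
\E(S_k|G)\le e^{\pi\Gamma_n}\Big(e^{-\Gamma_m}+2\pi\sum_{i\le n}\g_i\rho_i\Big)
\le Cn^{C\e-\min(r,1-a)}\log^2n .
\]
This tends to $0$ if $\e$ is small enough.

\smallskip
\noindent$\bullet$ {\em The term $n^{(1+r)/2}$.} We may assume that
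$\max(a,1-a)\le(1+r)/2$, since otherwise this term is dominated by the others. Take
$\pi=\e n^{(r-1)/2}$ and $K=48/\g_1^2$, and set
\[
\la_k=K(1+\pi k^a+k^{2a-1}),\qquad
\theta_k=\la_k\g_k=K\g_1(k^{-a}+\pi+k^{a-1}).
\]
For $k>m$, we have $\theta_k\le1$ and $\pi\le\theta_k/48$. As $\la_k/k$ is
non-increasing, we also have $\la_k-\la_{k-1}\le\la_k/k\le\theta_k^2/48$. Suppose
that $x=S_{k-1}\le1/2$. Then $\E\xi^2\ge x/4$. Using $e^{-u}\ge1-u+u^2/3$ for
$|u|\le1$, we get
\[
\E(e^{-\theta_k\xi}|\F_{k-1})\ge1+\frac{\theta_k^2x}{16}-2\pi\theta_k\rho_k
\ge e^{(\la_k-\la_{k-1})x}-2\pi\theta_k\rho_k .
\]
Therefore $\E(e^{-\la_kS_k}|\F_{k-1})\ge e^{-\la_{k-1}S_{k-1}}-2\pi\theta_k\rho_k$ on
$\{S_{k-1}\le1/2\}$. Let $\tau=\inf\{k\ge m:S_k>1/2\}$. Stopping at $\tau\wedge n$,
and using $\la_k\ge K$, we obtain
\[
\P(\tau>n|G)+e^{-K/2}\ge\exp(-\la_me^{-\Gamma_m})-2\pi\sum_{k\le n}\theta_k\rho_k .
\]
The first term on the right tends to $1$. By our assumption on $a$, we have
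$\theta_k\le C(\pi+k^{(r-1)/2})$. So the second term is at most
$C\pi(\pi n^{1-r}+n^{(1-r)/2})\le C\e$ in absolute value. For $\e$ small,
$\P(\tau>n|G)\ge1/2$, and the proof of Theorem~\ref{T4} is complete.\cqfd

\bigskip
\noindent{\bf Additional remarks.} $\bullet$ The order $n^{3/4}$ is due to arms
which almost never fail. Let $a=r=1/2$ and $\D\ge64n^{-1/2}$. Then (\ref{hm}) holds,
and the inequality $1-S_n\le\Lambda_nh_n$ gives
\[
\D\,\E(1-S_n)\le C\D^2\sqrt n\,e^{-c\D q\sqrt n}+Cn^{-1/2}\le Cq^{-2}n^{-1/2}.
\]
The last bound is obvious for smaller $\D$. Hence $R_n\le C\sqrt n/(1-p_2)^2$. This
extends to $d$ arms the two-armed bound of \cite{GPS} for the algorithm
(\ref{algo}).

\smallskip
\noindent$\bullet$ Two questions are left open. Theorem~\ref{T2} says nothing when
$g=\infty$ and $\ell\ge\pi$. For polynomial steps, this can only happen if $a=1<r$,
and we then expect the behaviour of the $LRI$ scheme described in \cite{LPfast}.
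Also, we have proved the lower bound $n^{2/3}$ on the worst-case regret only for
the polynomial steps of Theorem~\ref{T4}.

\end{document}
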